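\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\unu}{\underline{\nu}}

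\title[Equivariant disc potentials from one Floer differential]{Equivariant disc potentials of immersed SYZ fibers from one Floer differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Kim, Lau and Zheng expressed the $\bS^1$-equivariant disc potential of an immersed SYZ fiber in a toric Calabi-Yau manifold as the logarithm of a solution of the mirror equation. We give a short proof of their theorem. The mirror equation appears as one matrix coefficient of the square of the Floer differential between the immersed fiber and a small toric fiber. No gluing formula and no classification of holomorphic strips is needed.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic discs in a toric Calabi-Yau manifold $X$ have been counted with two kinds of boundary conditions. For the branes of Aganagic-Vafa \cite{AV} in dimension three, the counts are defined by localization \cite{KL}, and they are governed by the logarithm of a branch of the mirror curve \cite{FL}. For Lagrangian toric fibers, the counts are the coefficients of a Laurent polynomial $f$, and the SYZ mirror of $X$ is the hypersurface
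\begin{equation}\label{eq:mirror}
uv=f(z_1,\ldots,z_{n-1}).
\end{equation}
This mirror was constructed by Chan-Lau-Leung \cite{CLL}, and $f$ was computed by Chan-Cho-Lau-Tseng \cite{CCLT}.

Hong-Kim-Lau-Zheng \cite{HKLZ} connected the two counts through an immersed SYZ fiber $L_0\cong\cS^2\times T^{n-2}$, where $\cS^2$ is a two-sphere with one node. It is deformed by the combination $uU+vV$ of its immersed generators of degree one, and by a flat connection with holonomies $z_2,\ldots,z_{n-1}$ along $T^{n-2}$. A circle rotates $\cS^2$. The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{HKLZ}}; Theorem \ref{thm:main} below]\label{thm:intro}
Let $X$ be a toric Calabi-Yau $n$-fold, and let $L_0$ be an immersed SYZ fiber meeting a toric stratum of codimension two. Fix a chamber and a basis, and write the mirror in the corresponding form \eqref{eq:mirror}. The $\bS^1$-equivariant disc potential of $L_0$, taken with respect to this chamber and basis, is
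\[
\lambda\cdot\log g(uv,z_2,\ldots,z_{n-1}).
\]
Here $\lambda$ is the equivariant parameter, and $z_1=-g$ is the solution of \eqref{eq:mirror} for which $g$ has leading term $1$.
\end{theorem}

The proof in \cite{HKLZ} builds isomorphisms in the Fukaya category between $L_0$, a Clifford type torus and a Chekanov type torus. To recover $f$ from these isomorphisms, it classifies the strips between the two tori by deforming the K\"ahler form, and then matches the Kuranishi structures of strips with sphere bubbles to those of discs. Unobstructedness of $L_0$ is proved separately with an anti-symplectic involution.

We use a single torus, which need not be isomorphic to $L_0$. It is a small toric fiber $L$ near the double locus, and its potential is $\bT^{E}f(-e^x,z_2,\ldots,z_{n-1})+x\lambda$, where $x$ is a deformation parameter. Thus $f$ enters through its definition. The potential of $L_0$ has the form $h\lambda$, and the Floer differential $\fd$ of the pair squares to the difference of the two potentials. \emph{We take $x=h$.} Then $\fd^2$ contains no $\lambda$, which forces the Morse-theoretic term of $\fd$ on the lowest generator to vanish. Two terms remain, counting strips with a corner at $U$ and at $V$ respectively. Their product is $\bT^Ef(-e^h,z_2,\ldots,z_{n-1})$, and this is the mirror equation. Unobstructedness of $L_0$ follows from another $A_\infty$-relation in a few lines.

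The words ``with respect to this chamber and basis'' refer to a choice of Floer data, in \cite{HKLZ} as well as here. The basis determines a subtorus, under which the perturbations are taken to be equivariant. In addition, the Morse function and the multisections in \cite{HKLZ} are chosen so that the counts of strips with a corner receive no corrections from bubbles at the double locus. We require the same of our strips (Definition \ref{def:adapted}), and we prove that this can be arranged for every Morse function of product type (Lemma \ref{lem:adapted}). Some such requirement is unavoidable (Remark \ref{rem:choice}). Proposition \ref{prop:key} gives the formula that holds without it.

We work in the same foundational framework as \cite{HKLZ}, recalled in Section \ref{sec:Floer}, and use none of the results of \cite[Section 3]{HKLZ}. The only Floer-theoretic computation we import is the equivariant potential of a smooth toric fiber, due to Kim-Lau-Zheng \cite{KLZ}.

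Several of the ideas come from earlier work. The formula for $\fd^2$ goes back to Oh \cite{Oh} and Fukaya-Oh-Ohta-Ono \cite{FOOO}, and Cho-Hong-Lau \cite{CHL} used it to produce matrix factorizations from Lagrangian tori. Strips with a corner at the node are the basis of the gluing formulas of Hong-Lau \cite{HL} and Hong-Kim-Lau \cite{HKL}, and the latter paper credits talks of Fukaya. It also points out that these formulas depend on perturbations; compare the coordinate changes in \cite{HLT}. The case $X=\C^2$ of Theorem \ref{thm:intro} is in \cite{KLZ}, and Dimitroglou Rizell-Ekholm-Tonkonog \cite{DET} obtain the corresponding relation for immersed surfaces by Legendrian methods.

We write $\Lambda_0$ for the Novikov ring over $\C$ in the variable $\bT$, and $\Lambda_+$ for its maximal ideal. The holonomies $z_2,\ldots,z_{n-1}$ are arbitrary units of $\Lambda_0$. We treat $u,v$ as formal variables and work over the integral domain
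\[
R=\Lambda_0[[u,v]],\qquad\text{with maximal ideal }\fn=(\Lambda_+,u,v).
\]
The potential turns out to be a series in $uv$, so it can be evaluated at any $u,v\in\Lambda_0$ with $uv\in\Lambda_+$.

Section \ref{sec:review} collects the background. Section \ref{sec:main} contains the proof and two examples.

\section{Background on toric Calabi-Yau manifolds and Lagrangian Floer theory}\label{sec:review}

\subsection{Toric Calabi-Yau manifolds}\label{sec:toric}

Let $X$ be a semi-projective toric manifold with lattice $\mathbf N\cong\Z^n$ and toric K\"ahler form $\omega$. We assume that the primitive generators $v_1,\ldots,v_m$ of its fan satisfy $\unu(v_i)=1$ for some $\unu\in\mathbf N^\vee$. The character $\unu$ is a holomorphic function $w$ on $X$, whose zero set is the union of the toric divisors. Let $\rho$ be the moment map of the subtorus $T^{n-1}$ with lattice $\unu^\perp$. The function $w$ identifies each quotient $\rho^{-1}(a)/T^{n-1}$ with $\C$, and the preimage in $\rho^{-1}(a)$ of a curve in $\C$ is Lagrangian \cite{Gross}.

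Fix a point in the relative interior of a codimension-two face $F$ of the moment polytope, and let $a$ be the corresponding value of $\rho$. Number the generators so that $F$ is dual to the cone spanned by $v_1$ and $v_2$. The \emph{chamber} is the choice of which of the two is called $v_1$. The \emph{basis} is a basis $v_1',\ldots,v_{n-1}'$ of $\unu^\perp$ with $v_1'=v_2-v_1$. We let $\bS^1$ be the circle generated by $v_1'$, and $K\cong T^{n-2}$ the torus generated by $v_2',\ldots,v_{n-1}'$.

The characters $y_1,y_2,\zeta_2,\ldots,\zeta_{n-1}$ dual to $v_1,v_2,v_2',\ldots,v_{n-1}'$ are coordinates on a toric chart
\[
X_F=\C^2\times(\C^\times)^{n-2},\qquad w=y_1y_2 .
\]
Let $\mu_1,\mu_2,\mu_j'$ be the corresponding components of the toric moment map, normalized to vanish at the chosen point of $F$. On $X_F$ the form $\omega$ has the primitive
\[
\vartheta=\mu_1\,d\arg y_1+\mu_2\,d\arg y_2+\sum_{j\ge2}\mu_j'\,d\arg\zeta_j .
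\]
The level set $\rho^{-1}(a)=\{\mu_1=\mu_2,\ \mu_j'=0\}$ lies in $X_F$. On it $\mu_1$ is a function $s(|w|)$, and so
\begin{equation}\label{eq:theta}
\vartheta|_{\rho^{-1}(a)}=s(|w|)\,d\arg w .
\end{equation}

Let $L$ be a regular toric fiber in $\rho^{-1}(a)$. It bounds basic disc classes $\beta_i$ with $\partial\beta_i=v_i$. Its stable discs of Maslov index two lie in the classes $\beta_i+\alpha$, with $\alpha$ an effective curve class. Denote their one-pointed counts by $n_1(\beta_i+\alpha)$, so that $n_1(\beta_i)=1$. The function in \eqref{eq:mirror} is, by definition \cite{CLL},
\begin{equation}\label{eq:f}
f(z_1,\ldots,z_{n-1})=\sum_{i,\alpha}n_1(\beta_i+\alpha)\,\bT^{\omega(\beta_i+\alpha)-\omega(\beta_1)}\,z^{v_i-v_1},
\end{equation}
where exponents are written in the basis $v'_j$. The difference $\omega(\beta_i)-\omega(\beta_1)$ depends only on $a$. It is zero for $i=1,2$ and positive otherwise. Hence $f\equiv1+z_1$ modulo $\Lambda_+$. By Hensel's lemma there is a unique $g\in1+\fn$ with
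\begin{equation}\label{eq:g}
f(-g,z_2,\ldots,z_{n-1})=uv .
\end{equation}

\subsection{Equivariant Floer theory of immersed Lagrangians}\label{sec:Floer}

The potential in Theorem \ref{thm:intro} is defined in the equivariant Morse model of \cite{KLZ}. This is built from the singular chain model of \cite{FOOO,AJ} by the homological perturbation method of \cite{FOOO-can}; see \cite[Section 2]{HKLZ} for the definitions in the presence of clean double loci. We recall the general properties that we use. Consider a closed, spin, $\bS^1$-invariant Lagrangian immersion $\tilde L\to X$ with clean double locus. We allow $\tilde L$ to be disconnected, which covers pairs of Lagrangians.

\smallskip
\noindent\textbf{(F1)} The Floer complex is the free $\Lambda_0[\lambda]$-module, $\deg\lambda=2$, on the critical points of a Morse function on $\tilde L\times_X\tilde L$. It carries a curved, strictly unital, $\Lambda_0[\lambda]$-multilinear $A_\infty$-structure. The operations count pearly trees in finite approximations of the Borel construction. The vertices of such a tree are stable holomorphic polygons lying in fibers $X$, and the tree is weighted by $\bT^{\text{area}}$ times its boundary holonomy. The $\lambda^0$-terms are the non-equivariant counts.

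\smallskip
\noindent\textbf{(F2)} Modulo $\Lambda_+$, the curvature $\fm_0$ vanishes and $\fm_1$ is the Morse differential of the Borel construction. The product induced by $\fm_2$ on equivariant cohomology is that of constant triangles. In particular, a class on $\tilde L$ acts on an immersed sector from the left and from the right by its restrictions to the two branches. The two products of the fundamental classes of opposite sectors are, up to sign, the equivariant classes of the two branches in $\tilde L$.

\smallskip
The moduli spaces are perturbed by $C^0$-small transverse multisections, which are chosen inductively by extension from the boundary. As always in \cite{FOOO}, finitely many spaces are treated at a time, so statements about multisections are read modulo terms of an arbitrarily large fixed order. The strict unit $\one$ comes from the homotopy unit construction, whose additional acyclic pair we cancel by homological perturbation. This amounts to the usual correction of bounding cochains by the generator of degree $-1$, and it only adds trees made from the same polygons.

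For an element $b$ of degree one, let $\fm_k^b$ be the operations with $b$ inserted in all possible ways. If $\fm_0^b=W\cdot\one$, then $b$ is \emph{weakly unobstructed}, and $W$ is its \emph{equivariant disc potential}. We need two of the $A_\infty$-relations. The first is
\begin{equation}\label{eq:Bianchi}
\fm_1^b(\fm_0^b)=0 .
\end{equation}
The second says that the Floer differential $\fd$ between two weakly unobstructed objects with potentials $W$ and $W'$ satisfies
\begin{equation}\label{eq:square}
\fd^2=\pm(W-W')\cdot\mathrm{id}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{KLZ}}]\label{thm:KLZ}
Let $L\subset X$ be a regular toric fiber with its standard spin structure, and let $b$ be a combination of coordinate hypertori with coefficients in $\Lambda_+$. Then $b$ is weakly unobstructed, and its $\bS^1$-equivariant disc potential is
\[
\sum_{\beta=\beta_i+\alpha}n_1(\beta)\,\bT^{\omega(\beta)}e^{\langle b,\partial\beta\rangle}+\langle b,v_1'\rangle\lambda .
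\]
\end{theorem}

The perturbations used for this theorem are equivariant under the full torus, with the input hypertori replaced by translates. The term indexed by $\beta$ counts the trees of total class $\beta$, and the last term counts trees of area zero. A flat connection therefore multiplies the term indexed by $\beta$ by the holonomy along $\partial\beta$. Changing the spin structure by $\sigma\in H^1(L;\Z/2)$ multiplies it by $(-1)^{\sigma(\partial\beta)}$ \cite{Cho}.

\section{The equivariant disc potential of an immersed SYZ fiber}\label{sec:main}

\subsection{The immersed fiber and a small toric fiber}

Fix $\epsilon\ne0$ and a circle $\ell_0\subset\C$ that passes through $0$ and encloses $\epsilon$. The immersed fiber is
\[
L_0=\rho^{-1}(a)\cap w^{-1}(\ell_0),
\]
and its Floer theory is taken in $X^\circ=X\setminus\{w=\epsilon\}$. Its normalization is $\tilde L_0=\bS^2\times K$, on which $\bS^1$ rotates $\bS^2$ about two poles $p$ and $q$. The branches $\{p\}\times K$ and $\{q\}\times K$ both map to the double locus $L_0\cap w^{-1}(0)$. The immersion is graded by
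\[
\Omega=\frac{dw}{w-\epsilon}\wedge d\log y_2\wedge d\log\zeta_2\wedge\cdots\wedge d\log\zeta_{n-1}.
\]
The maxima $U$ and $V$ of the two immersed sectors have degree one. Put $b=uU+vV$.

Let $D=\{|w|\le r\}$ be a small disc, and let $L=\rho^{-1}(a)\cap w^{-1}(\partial D)$. This is a regular toric fiber. By the maximum principle, all its stable discs lie over $D$, hence in $X^\circ$. The circle $\ell_0$ cuts $D$ into two bigons $D_+$ and $D_-$, as in Figure \ref{fig:plane}. Over their two vertices, $L$ and $L_0$ meet cleanly along tori $T_P$ and $T_Q$, each a free orbit of $\bS^1\times K$. We label them so that, for the differential of $CF(L,L_0)$, the bigon $D_+$ runs from $T_P$ to $T_Q$ and $D_-$ runs back.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.8]
\fill[gray!15] (0,0) circle (1.1);
\draw[thick] (0,0) circle (1.1);
\draw[thick] (2,0) circle (2);
\fill (0,0) circle (1.6pt);
\node at (-0.2,-0.3) {\small$0$};
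\node at (2,0) {$\times$};
\node at (2.35,0) {$\epsilon$};
\node at (-0.55,0.3) {$D_+$};
\node at (0.62,0.15) {$D_-$};
\node at (4.4,0.6) {$\ell_0$};
\fill (0.3025,1.0576) circle (1.6pt);
\fill (0.3025,-1.0576) circle (1.6pt);
\end{tikzpicture}
\caption{The images of $L_0$ and $L$ in the $w$-plane.}\label{fig:plane}
\end{figure}

\subsubsection{Flat connections and spin structures}
Take the flat line bundle on $X_F$ with holonomy $z_j$ around $\zeta_j=0$ for $j\ge2$, and restrict it to both $L_0$ and $L$. Then a polygon contained in $X_F$ has trivial holonomy.

Give $\tilde L_0$ the product of the unique spin structure on $\bS^2$ and the standard one on $K$. It is the bounding structure along a free $\bS^1$-orbit. Let $X_1$ be the generator of $CF(L)$ given by the hypertorus $\{\arg y_2=\text{const}\}$. It is dual to $v_1'$ in the basis $v_1,v_1',\ldots,v_{n-1}'$, and this is where the chamber enters. Give $L$ the standard spin structure changed by $X_1$ modulo $2$. The two spin structures then agree on $T_P$ and $T_Q$, so the orientation local systems there are trivial. The circle action lifts to neither of them, so in the Borel construction they define relative spin structures with the same background class.

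Deform $L$ by $xX_1$. Theorem \ref{thm:KLZ} is an identity of power series in $x$, so we may take $x\in\fn$. By \eqref{eq:f}, the potential is
\begin{equation}\label{eq:WL}
W_L=\bT^{\omega(\beta_1)}f(-e^x,z_2,\ldots,z_{n-1})+x\lambda .
\end{equation}
Let $\fd$ be the differential of $CF(L,L_0)$, deformed by $xX_1$ and $b$.

\subsubsection{Morse functions and perturbations}
The arguments of the $\zeta_j$ split each of $\tilde L_0$, the immersed sectors, $L$, $T_P$ and $T_Q$ as a product $Y\times K$, with $\bS^1$ acting only on $Y$. On each of them we use a sum of perfect Morse functions on $Y$ and on $K$, with the product gradient flow.

The torus $K$ acts freely on every moduli space of polygons with a boundary marked point. Following \cite{FOOO-T}, and as in \cite{HKLZ}, we pull back Kuranishi structures and multisections from the quotient by $K$ whenever the input chains are $K$-invariant. On $L$ alone we use the perturbations of Theorem \ref{thm:KLZ}, which are of this kind. We call such Floer data \emph{$K$-invariant}, and we assume this from now on.

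Call a generator \emph{invariant} if its $K$-component is the maximum. The invariant generators of $CF(L_0)$ are $\one$, $U$, $V$ and the point class $\pt$ of $\bS^2$. Those of $CF(L,L_0)$ are the maximum $P$ and the minimum $P'$ of the circle $T_P/K$, and likewise $Q$ and $Q'$. The generator $X_1$ is also invariant.

\begin{lemma}\label{lem:inv}
The $A_\infty$-operations preserve the span of the invariant generators.
\end{lemma}

\begin{proof}
The unstable chain of an invariant generator has the form $c\times K$. An operation is a composition of three kinds of maps: evaluation on a perturbed fiber product, forward gradient flow, and a final projection to the critical points. By our choices, the first two kinds preserve chains of the form $c\times K$. The projection of $c\times K$ is the product of the projection of $c$ with the maximum of $K$. The same holds in the Borel construction, since $\bS^1$ acts trivially on the factor $K$.
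\end{proof}

\subsubsection{Weights and degrees of trees}
An \emph{effective monomial} is an expression
\[
t=(uv)^k\,\bT^{\omega(\beta)}z^{\partial\beta},
\]
where $k\ge0$, the class $\beta$ is a sum of classes of stable discs in $X^\circ$ bounded by $L_0$, and $z^{\partial\beta}$ is its holonomy, regarded as a monomial in $z_2,\ldots,z_{n-1}$. Its \emph{order} is $k+\omega(\beta)$. By Gromov compactness, only finitely many effective monomials have order below a given bound. An \emph{effective series} is a formal rational combination of effective monomials.

In the next lemma, the weight of a tree includes the factors $u$ and $v$ of its inputs, but not the factors $x$. For a tree, let $d_\pm\ge0$ be the total number of times its polygons cover $D_\pm$ under $w$.

\begin{lemma}\label{lem:trees}
Name the two immersed sectors suitably, and normalize degrees by $\deg P=0$.
\begin{enumerate}
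\item A tree contributing to $\fm_0^b$ with output in $\tilde L_0$ has an effective monomial as its weight.
\item The generators $P',Q,Q'$ have degrees $1,1,2$. A tree contributes to $\fd$ in degree $1-2d_-$. The difference $d_+-d_-$ is $1$ for trees from $T_P$ to $T_Q$, it is $-1$ for trees from $T_Q$ to $T_P$, and it is $0$ otherwise.
\item There are constants $E_\pm$ with $E_++E_-=\omega(\beta_1)$ such that a tree contributing to $\fd$ with $(d_+,d_-)=(1,0)$ has weight $\bT^{E_+}u\,t$, and one with $(d_+,d_-)=(0,1)$ has weight $\bT^{E_-}v\,t$, for an effective monomial $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polygon in $X^\circ$, the function $w$ omits $\epsilon$. So it has degree zero over the region containing $\epsilon$, as well as over the unbounded region. A component on which $w$ is a nonzero constant lies in $X_F$. It has area zero by \eqref{eq:theta} and Stokes' theorem, so it is constant.

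(1) If a polygon is bounded by $L_0$ alone, then $w$ has degree zero on both sides of $\ell_0$ and is therefore constant. If the polygon has a corner or positive area, this constant is $0$, and the boundary lies in the double locus. The two kinds of corners then alternate, and forgetting them leaves a stable disc of the same class, or a constant map. Summing over the vertices, a tree on $L_0$ has equally many inputs $U$ and $V$ if its output is in $\tilde L_0$. If its output is in an immersed sector, it has one extra input of that kind.

(2) Contracting $\Omega$ with the generators of $T^{n-1}$ gives a constant multiple of $dw/(w-\epsilon)$. Hence phases and degrees are those of the curves $\partial D$ and $\ell_0$ with respect to this one-form. The phase of $\partial D$ makes one full turn. Choose a branch of it that is cut at a point of the arc bordering $D_-$. The bigon $D_+$ misses the cut, so $\deg Q=\deg P+1$. The boundary of a tree crosses the cut $d_-$ times algebraically, and each crossing adds two to the Maslov index. This gives the degree $1-2d_-$. Finally, $d_+-d_-$ is the algebraic number of times that the boundary on $L_0$ runs along the arc $\ell_0\cap D$.

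(3) By the open mapping theorem, a polygon that touches $L$ lies over $D$. The part of $\tilde L_0$ over $D$ has two components, one around each branch, bounded by $T_P$ and by $T_Q$. The boundary of a strip passes from one to the other exactly at the corners. Combine this with the count in (1). After naming the sectors, a tree from $T_P$ to $T_Q$ has one more input $U$ than $V$, and a tree from $T_Q$ to $T_P$ has one more $V$ than $U$.

Suppose that $d_++d_-=1$. Then $w$ is nonconstant on exactly one component. The interior of this component maps into the interior of $D_\pm$, so it misses the toric divisors. The component therefore lies in $X_F$. Its holonomy is trivial, and by \eqref{eq:theta} its area is
\[
E_\pm=\int_{\partial D_\pm}s(|w|)\,d\arg w .
\]
These two numbers add up to $2\pi s(r)=\omega(\beta_1)$. All other nonconstant components lie in $w^{-1}(0)$, and they contribute to $t$ as in (1).
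\end{proof}

\subsection{Unobstructedness of the immersed fiber}

\begin{lemma}\label{lem:unobstructed}
We have $\fm_0^b=h\lambda\cdot\one$ for an effective series $h$. With a suitable sign for the generator $V$,
\begin{equation}\label{eq:leading}
h\equiv-uv\quad\text{modulo }\Lambda_+\text{ and }(uv)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $L_0$ is graded, $\fm_0^b$ has degree two. By Lemmas \ref{lem:inv} and \ref{lem:trees}(1),
\[
\fm_0^b=h\lambda\cdot\one+c\cdot\pt
\]
for effective series $h$ and $c$. As $\fm_1^b(\one)=0$, relation \eqref{eq:Bianchi} gives $c\cdot\fm_1^b(\pt)=0$.

By (F2), the coefficient of $u\bT^0$ in $\fm_1^b(\pt)$ is
\[
\fm_2(U,\pt)+\fm_2(\pt,U)=\pm\big(\pt|_p-\pt|_q\big)\,U=\pm\lambda U .
\]
The two restrictions enter with opposite signs, as they do for the unit. Their difference is $\pm\lambda$ by the localization formula, because $\pt$ integrates to $1$ over $\bS^2$. Thus $\fm_1^b(\pt)\ne0$, and so $c=0$.

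Again by (F2), $h$ has no constant term, and the coefficient of $uv\bT^0$ in $\fm_0^b$ is $\pm[p]\pm[q]\in H^2_{\bS^1}(\bS^2)$. The signs are opposite because $c=0$. Since $[p]-[q]=\pm\lambda$, we obtain \eqref{eq:leading}, after replacing $V$ by $-V$ if necessary.
\end{proof}

We keep this sign of $V$. It is the convention of \cite{KLZ}, where the potential for $X=\C^2$ is $\lambda\log(1-uv)$.

\subsection{Computation of the potential}

From now on \emph{we set $x=h$}. We write $\langle\fd Y,Z\rangle$ for the coefficient of a generator $Z$ in $\fd Y$.

\begin{prop}\label{prop:key}
For any $K$-invariant Floer data, there are effective series $A$ and $B$ with
\[
\langle\fd P,Q\rangle=\bT^{E_+}uA,\qquad\langle\fd Q,P\rangle=\bT^{E_-}vB .
\]
Their constant terms satisfy $A(0)B(0)=\pm1$, and
\begin{equation}\label{eq:key}
f(-e^h,z_2,\ldots,z_{n-1})=uv\cdot\frac{AB}{A(0)B(0)} .
\end{equation}
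\end{prop}

\begin{proof}
By Lemma \ref{lem:inv}, only the generators $P,P',Q,Q'$ occur, and they have degrees $0,1,1,2$. By Lemma \ref{lem:trees}(2), only trees with $d_-=0$ contribute to $\fd P$, and only trees with $(d_+,d_-)=(0,1)$ contribute to $\langle\fd Q,P\rangle$. Counting degrees and applying Lemma \ref{lem:trees}(3), we get
\[
\fd P=\bT^{E_+}uA\cdot Q+\kappa P',\qquad
\langle\fd Q,P\rangle=\bT^{E_-}vB,\qquad
\langle\fd P',P\rangle=c_0+c_1\lambda,
\]
where $A,B$ are effective series and $\kappa,c_0,c_1\in R$. Modulo $\fn$, the last coefficient is the equivariant Morse differential of a free circle, which is $\pm\lambda$. Hence $c_1\ne0$.

Now take the coefficient of $P$ in $\fd^2P$. By \eqref{eq:square}, \eqref{eq:WL} and Lemma \ref{lem:unobstructed},
\[
\bT^{\omega(\beta_1)}uvAB+\kappa\,(c_0+c_1\lambda)
=\pm\Big(\bT^{\omega(\beta_1)}f(-e^x,z_2,\ldots,z_{n-1})+(x-h)\lambda\Big).
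\]
Since $x=h$, the coefficient of $\lambda$ gives $\kappa c_1=0$, and so $\kappa=0$. What remains is
\[
f(-e^h,z_2,\ldots,z_{n-1})=\pm uvAB .
\]
Modulo $\Lambda_+$ and $(uv)^2$, the left side is $1-e^h\equiv uv$ by \eqref{eq:leading}. Thus $\pm A(0)B(0)=1$, with the same sign.
\end{proof}

The constants $A(0)$ and $B(0)$ count strips over $D_+$ and $D_-$ with a single corner. For $X=\C^2$, for instance, the maps $w\mapsto(e^{-\mathbf i\theta}\sqrt w,\,e^{\mathbf i\theta}\sqrt w)$ are such strips. The higher terms of $A$ and $B$ are corrections caused by polygons at the double locus.

\begin{defn}\label{def:adapted}
Floer data are \emph{adapted} to the chamber and the basis if they are $K$-invariant and these corrections vanish, that is, $A=A(0)$ and $B=B(0)$.
\end{defn}

\begin{lemma}\label{lem:adapted}
For any Morse functions of the product type described above, the multisections can be chosen so that the Floer data are adapted.
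\end{lemma}

\begin{proof}
Let $t=(uv)^k\bT^{\omega(\beta)}z^{\partial\beta}\ne1$ be an effective monomial. We show that the coefficient of $t$ in $A$ can be changed by any rational number, without changing any other coefficient of $A$ or $B$ of at most the same order. The same argument applies to $B$, with $U$ and $V$ exchanged. The lemma then follows by induction on the order. All moduli spaces below are divided by $K$.

Let $\cN$ be the moduli space of polygons of class $\beta$ bounded by $L_0$, with $2k+1$ inputs $U,V,\ldots,U$ and output in the sector of $U$. Its output has degree two and the sector is a single $K$-orbit, so $\cN$ has virtual dimension $-1$. Its multisection therefore has no zeros. On the other hand, $\cN$ is not empty. Indeed, discs representing the summands of $\beta$ can be translated by $K$ and attached to a constant polygon. This configuration has a boundary node, or it is a constant polygon with at least four marked points. So the largest dimension $d$ of a Kuranishi chart is positive, and the obstruction bundle of such a chart has rank $d+1$.

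In the interior of this chart, choose a small ball near a zero of the Kuranishi map. We take it disjoint from its translates under the isotropy group and from the charts of lower dimension. On the ball the multisection consists of $l$ maps to $\R^{d+1}\setminus\{0\}$. By repeating branches we may make $l$ divisible by any given integer. Modify one branch inside the ball by an element $l'$ of $\pi_d(\R^{d+1}\setminus\{0\})=\Z$, without increasing its supremum norm. The new multisection is still $C^0$-close to the Kuranishi map and has no zeros. A generic homotopy from the old one to the new one, supported in the ball, has $l'/l$ zeros counted with weights. This can be any rational number.

Let $\cH_t$ be the moduli space of stable strips from $T_P$ to $T_Q$ of weight $\bT^{E_+}ut$, whose only marked points are the two ends and the corners. The space $\cH_1$ has no boundary, because it has least area and a single corner. Its count through the maximum of $T_Q/K$ is $A(0)$. Bubbling at the corner gives a boundary face $\cH_1\times\cN$ of $\cH_t$, on which the multisection is a product. Insert the above homotopy, times the multisection of $\cH_1$, in a collar of this face. This extends the new boundary values to $\cH_t$ and leaves the other faces untouched. It changes the count of $\cH_t$ by $\pm(l'/l)A(0)$, and $A(0)\ne0$ by Proposition \ref{prop:key}.

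Finally, choose new multisections on the remaining spaces that depend on these two, through boundary strata or input chains, including those in the Borel construction. Keep all the others. A tree that involves a changed space has at least $k+1$ inputs $U$ and $k$ inputs $V$, and its class contains $\beta$. So $h$ and $B$ change only in orders higher than that of $t$, and $A$ changes only in the coefficient of $t$ and in higher orders. In a tree of weight exactly $\bT^{E_+}ut$, the changed vertex carries all the corners. It is either $\cN$, which contributes nothing, or $\cH_t$, in which case stability leaves no room for another vertex. Insertions of $x=h$ raise the order. Hence the coefficient of $t$ in $A$ changes by exactly $\pm(l'/l)A(0)$.
\end{proof}

\begin{theorem}\label{thm:main}
Floer data adapted to the chamber and the basis exist. For any such data, $L_0$ with the flat connection $(z_2,\ldots,z_{n-1})$ and the deformation $uU+vV$ is weakly unobstructed, and its $\bS^1$-equivariant disc potential is
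\[
\lambda\cdot\log g(uv,z_2,\ldots,z_{n-1}),
\]
with $g$ as in \eqref{eq:g}.
\end{theorem}

\begin{proof}
Existence is Lemma \ref{lem:adapted}. By Lemma \ref{lem:unobstructed}, the potential is $h\lambda$ with $h\in\fn$. For adapted data, \eqref{eq:key} reads $f(-e^h,z_2,\ldots,z_{n-1})=uv$. Hence $e^h=g$, by the uniqueness in \eqref{eq:g}.
\end{proof}

\begin{remark}\label{rem:choice}
By \eqref{eq:key}, the formula $h=\log g$ holds for given $K$-invariant data if and only if $AB$ is constant. The modification in Lemma \ref{lem:adapted} changes $AB$, and hence changes $h$. So the formula cannot hold for all perturbations, and Proposition \ref{prop:key} yields it for all $K$-invariant data for which it is true. The part of the potential with $uv=0$, which corresponds to the Aganagic-Vafa brane when $n=3$, is $\lambda\log g(0,z_2,\ldots,z_{n-1})$ for arbitrary $K$-invariant data.
\end{remark}

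\subsection{Examples}

\subsubsection{$X=\C^n$}
Here $f=1+z_1+\sum_{j\ge2}\bT^{a_j}z_j$, where $a_j>0$ are the areas of the primitive discs bounded by $L_0$. The potential is
\[
\lambda\log\Big(1-uv+\sum_{j\ge2}\bT^{a_j}z_j\Big).
\]

\subsubsection{An inner brane in $K_{\bP^2}$}
Write $z=\bT^{a_2}z_2$, and let $\mathsf q$ be the K\"ahler parameter. Then $f=1+\delta+z_1+z+\mathsf q/(z_1z)$ with $\delta=-2\mathsf q+5\mathsf q^2-\cdots$ \cite{CLL}. Put $C=1+\delta+z-uv$. Equation \eqref{eq:g} becomes $g^2-Cg+\mathsf q/z=0$, so
\[
\log g=\log C-\sum_{k\ge1}\frac1{2k}\binom{2k}{k}\Big(\frac{\mathsf q}{zC^2}\Big)^k .
\]
At $uv=0$ this is $\log(1+z)+(-z^{-1}-z+2z^2-\cdots)\,\mathsf q+O(\mathsf q^2)$, in agreement with the expansion in \cite[Section 3.3]{HKLZ}.

\begin{thebibliography}{FOOO09b}

\bibitem[AJ10]{AJ} M. Akaho and D. Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. \textbf{86} (2010), 381--500.

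\bibitem[AV00]{AV} M. Aganagic and C. Vafa, \emph{Mirror symmetry, D-branes and counting holomorphic discs}, arXiv:hep-th/0012041.

\bibitem[CCLT16]{CCLT} K. Chan, C.-H. Cho, S.-C. Lau, and H.-H. Tseng, \emph{Gross fibrations, SYZ mirror symmetry, and open Gromov-Witten invariants for toric Calabi-Yau orbifolds}, J. Differential Geom. \textbf{103} (2016), 207--288.

\bibitem[CHL14]{CHL} C.-H. Cho, H. Hong, and S.-C. Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, arXiv:1406.4597.

\bibitem[Cho04]{Cho} C.-H. Cho, \emph{Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. (2004), no. 35, 1803--1843.

\bibitem[CLL12]{CLL} K. Chan, S.-C. Lau, and N. C. Leung, \emph{SYZ mirror symmetry for toric Calabi-Yau manifolds}, J. Differential Geom. \textbf{90} (2012), 177--250.

\bibitem[DET18]{DET} G. Dimitroglou Rizell, T. Ekholm, and D. Tonkonog, \emph{Refined disk potentials for immersed Lagrangian surfaces}, arXiv:1806.03722.

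\bibitem[FL11]{FL} B. Fang and C.-C. M. Liu, \emph{Open Gromov-Witten invariants of toric Calabi-Yau 3-folds}, arXiv:1103.0693.

\bibitem[FOOO09a]{FOOO-can} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Canonical models of filtered $A_\infty$-algebras and Morse complexes}, New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes, vol. 49, Amer. Math. Soc., 2009, 201--227.

\bibitem[FOOO09b]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math., vol. 46, 2009.

\bibitem[FOOO10]{FOOO-T} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds, I}, Duke Math. J. \textbf{151} (2010), 23--174.

\bibitem[Gro01]{Gross} M. Gross, \emph{Examples of special Lagrangian fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 81--109.

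\bibitem[HKL18]{HKL} H. Hong, Y. Kim, and S.-C. Lau, \emph{Immersed two-spheres and SYZ with application to Grassmannians}, arXiv:1805.11738.

\bibitem[HKLZ19]{HKLZ} H. Hong, Y. Kim, S.-C. Lau, and X. Zheng, \emph{$T$-equivariant disc potentials for toric Calabi-Yau manifolds}, arXiv:1912.11455.

\bibitem[HL18]{HL} H. Hong and S.-C. Lau, \emph{Moduli of Lagrangian immersions with formal deformations}, arXiv:1801.07100.

\bibitem[HLT24]{HLT} J. Hu, S.-C. Lau, and J. Tan, \emph{Mirror construction for Nakajima quiver varieties}, arXiv:2404.16172.

\bibitem[KL01]{KL} S. Katz and C.-C. M. Liu, \emph{Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc}, Adv. Theor. Math. Phys. \textbf{5} (2001), 1--49.

\bibitem[KLZ23]{KLZ} Y. Kim, S.-C. Lau, and X. Zheng, \emph{$T$-equivariant disc potential and SYZ mirror construction}, Adv. Math. \textbf{430} (2023); arXiv:1906.11749.

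\bibitem[Oh95]{Oh} Y.-G. Oh, \emph{Addendum to ``Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks, I''}, Comm. Pure Appl. Math. \textbf{48} (1995), 1299--1302.

\end{thebibliography}

\end{document}
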